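\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dv}{D_{\mathrm{vert}}}
\newcommand{\Jr}{J_{\mathrm{rel}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

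\begin{document}

\title[Local volumes without volume stability]{Local volumes and equisingularity\\ without volume stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rangachev's Local Volume Formula gives the change of the restricted local volume over a smooth curve. Its extension to larger bases, and the resulting numerical criterion for Whitney--Thom equisingularity of isolated singularities, assume {\it volume stability}. We prove both without this assumption. We also determine the dimensions in which stability is automatic. It holds for the Jacobian module on the miniversal base of every isolated surface singularity. For every $d\geq 3$ it fails on the miniversal base of a normal Cohen--Macaulay isolated singularity of dimension $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whitney's conditions, and their relative form $W_f$, ensure that the members of a family of singularities have the same topology. They are conditions on limits of tangent spaces to the total space. A basic problem of equisingularity theory is to detect them by numbers attached to the members of the family. For isolated singularities this amounts to detecting the vertical components of a conormal modification, and Rangachev \cite{Ran} introduced the restricted local volume for that purpose.

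We work with small representatives of complex analytic germs. Let $(W,0)$ be reduced and irreducible, of any dimension. Let $(\cX,0)\subset\CC^N\times W$ be a subspace whose fibers over $W$ have pure dimension $d\geq2$, and let $S\subset\cX$ be finite over $W$. Let $C\subset\cX\times\PP^u$ be a closed subspace with projection $c\colon C\to\cX$. Set $\mathcal L:=\cO_C(1)$, $l:=c_1(\mathcal L)$ and $C^\circ:=C-c^{-1}S$. Assume the following.
\begin{itemize}
\item[(H1)] $C^\circ\to W$ is flat, with fibers of pure dimension $r$.
\item[(H2)] For $w$ outside a nowhere dense analytic subset $W^\flat$, the fiber $C^\circ_w$ is reduced and each of its components maps onto a component of $\cX_w-S_w$.
\end{itemize}
Both conditions hold in the one-parameter setting of \cite{Ran}. They also hold, with $W^\flat=\emptyset$, for the relative conormal space of any deformation of an isolated singularity. Ex.\ \ref{necessary} shows that (H1) cannot be dropped.

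For a map $Y\to W$ from a reduced irreducible space, let $C(Y)$ be the closure of the subspace $C^\circ\times_WY$ in $C\times_WY$. Let $D(Y)\subset C(Y)$ be the inverse image of $S$, and let $\cA(Y)$ be the homogeneous coordinate algebra of $C(Y)$. This applies to a point $w$, and to an {\it arc} $\gamma$, that is, a holomorphic map from a disc with coordinate $t$. The space $C(\gamma)$ is flat over the disc, and
$$[C(\gamma)_0]=[C(\gamma(0))]+[\Dv(\gamma)]$$
for an effective $r$-cycle $[\Dv(\gamma)]$ supported over $S$. Call $\gamma$ {\it admissible} if it does not lie in $W^\flat$. The {\it local volume} at $w\notin W^\flat$ and the {\it restricted local volume} along an admissible arc are
\begin{align*}
\varepsilon(w)&:=\lim_{n\to\infty}\frac{r!}{n^r}\dim H^1_{S_w}(\cA(w)_n),\\
\vol_\gamma&:=\limsup_{n\to\infty}\frac{r!}{n^r}\dim H^1_S(\cA(\gamma)_n)\otimes k(0).
\end{align*}
The first is Fulger's local volume \cite{Fu}; for the Rees algebra of a module it is the epsilon multiplicity. It exists as a finite limit (\cite{Das}, \cite[Cor.\ 3.3]{Ran}).

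The {\it Local Volume Formula} (LVF) \cite[Thm.\ 4.1]{Ran} says that over a smooth curve the restricted local volume jumps by the degree of $\Dv$. In \cite[Thm.\ 5.2, Cor.\ 5.3]{Ran} it is extended to larger bases under the hypothesis of {\it volume stability}: $\varepsilon(w)$ is constant on a dense Zariski open subset of $W$. The criterion for $W_f$ in \cite[Thm.\ 7.1]{Ran} carries the same hypothesis. Stability is verified there when the generic volume is zero, that is, for singularities that deform to deficient conormal ones.

Our first result removes this hypothesis. Define
$$\vol(w):=\inf\{\vol_\gamma\mid\gamma\text{ admissible},\ \gamma(0)=w\}.$$
The infimum is attained on very general arcs, so under stability it is the invariant of \cite{Ran}. We prove (Thm.\ \ref{LVF}) that $\vol$ is Zariski upper semicontinuous and generically constant, and that for {\it every} arc $\gamma$ in $W$ and all small $t\neq0$,
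$$\vol(\gamma(0))-\vol(\gamma(t))=\int l^r[\Dv(\gamma)].$$
Moreover, for every $Y\to W$, the function $\vol$ is constant near $y_0\in Y$ if and only if $\dim D(Y)_{y_0}<r$. As a consequence, the numerical criterion for $W_f$ and for Whitney's conditions holds for all isolated singularities of dimension at least two (Thm.\ \ref{Wf}).

Is stability always satisfied in the applications? We answer this in each dimension for the Jacobian module $J(\cX_w)$ on a component $W$ of the miniversal base.
\begin{itemize}
\item For $d=2$ stability always holds (Thm.\ \ref{surfaces}).
\item For every $d\geq3$ it fails for some normal Cohen--Macaulay cone (Thm.\ \ref{failure}). The volume jumps on infinitely many hypersurfaces of $W$ that accumulate at the origin.
\end{itemize}
Thus, in every dimension $d\geq3$, Thms.\ \ref{LVF} and \ref{Wf} cover families to which the earlier results do not apply.

The criterion for Whitney's conditions is due to Teissier for hypersurfaces, and was extended to complete intersections by Gaffney and by Gaffney and Kleiman \cite{GK}. Gaffney and Rangachev \cite{GR} treated determinantal singularities. Curves are treated over any smooth base in \cite{BGR}. For a different approach to specialization of integral dependence, see \cite{CPU}. The use of the epsilon multiplicity in this subject goes back to Kleiman, Ulrich and Validashti (see \cite[Sct.\ 1]{Ran}). As in \cite{GR} and \cite{Ran}, our invariant depends on the ambient family $\cX\to W$, but not on the subfamily being tested.

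In projective families, Lesieutre \cite{Le} showed that nefness of a real class on ten-point blowups of the plane is not an open condition. Pan and Shen \cite{PS} deduced that the volume of a real divisor can jump on a Zariski dense set; see also \cite{Ji}. Our counterexample starts from this phenomenon. The new tasks are to make the jumps accumulate at a point, to transfer them to a Jacobian module, and to show that they survive in the nonconical deformations.

In Sct.\ \ref{polar} we count vertical components by polar numbers. In Sct.\ \ref{formula} we prove the LVF, and in Sct.\ \ref{control} we apply it to equisingularity. Sct.\ \ref{two} proves stability for surfaces, and Sct.\ \ref{three} constructs the counterexamples. Throughout, {\it very general} means outside a countable union of nowhere dense analytic subsets, and projective bundles parametrize quotients.

\section{Polar numbers and vertical components}\label{polar}

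In this section we show that the degrees $\deg\Dv(\gamma):=\int l^r[\Dv(\gamma)]$ are the jumps of a single function on $W$. This is a form of the covering argument of \cite{GR} and \cite[Sct.\ 5]{Ran}. Functions on $W$ are pulled back to any $Y\to W$ without change of notation.

\begin{proposition}\label{q}
There is a function $q\colon W\to\mathbb Z_{\geq0}$ with $q(0)=0$ such that the following holds.
\begin{enumerate}
\item[\rm(i)] For every arc $\gamma$ and small $t\ne0$ we have $q(\gamma(t))-q(\gamma(0))=\deg\Dv(\gamma)$.
\item[\rm(ii)] For every $Y\to W$ with $Y$ reduced and irreducible, $q$ equals its maximum $q_Y$ on a dense Zariski open subset of $Y$.
\item[\rm(iii)] $q$ is constant near $y_0\in Y$ if and only if $\dim D(Y)_{y_0}<r$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u<r$, take $q=0$. Suppose $u\geq r$. The fiber of $C(0)$ over the origin has dimension less than $r$. So some linear subspace of $\PP^u$ of codimension $r$ misses $C(0)$ over a small closed ball $\overline{\mathbb B}\subset\CC^N$. After shrinking $W$, we have $S\subset\mathbb B\times W$, and all $\Lambda$ in a connected neighborhood $\Omega$ of this subspace in the Grassmannian miss $C$ over $\partial\mathbb B\times W$. Replace $\cX$ by its part in $\mathbb B\times W$.

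The map $C\to\PP^u\times W$ is now proper over the open set swept out by $\Omega$. Its fibers lie in a ball, so it is finite there. Hence an $r$-cycle on $C_w$ has an intersection number with $\Lambda\in\Omega$, independent of $\Lambda$. Set
$$q(w):=[C(w)]\cdot\Lambda.$$
By conservation of number, $[C(Y)_y]\cdot\Lambda$ is locally constant where $C(Y)\to Y$ is flat.

The space $D(Y)$ is proper over $Y$, has dimension less than $r+\dim Y$, and contains the nonflat locus of $C(Y)\to Y$. By generic flatness \cite{Fr} there is a dense Zariski open $U\subset Y$ over which $C(Y)$ is flat and $\dim D(Y)_y<r$. There $[C(Y)_y]=[C(y)]$, so $q$ is constant on $U$. When $Y$ is a disc, $C(Y)$ is flat at $0$ too, which gives (i). Every point of $Y$ is the origin of an arc into $U$, so (ii) follows.

Consider (iii). If $\dim D(Y)_{y_0}<r$, the same holds at nearby points. Then arcs in $Y$ near $y_0$ have no vertical components, and $q=q_Y$ near $y_0$.

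Conversely, suppose $\dim D(Y)_{y_0}\geq r$. A general $\Lambda\in\Omega$ meets $C(y_0)$ in a finite subset of $C^\circ$, and it meets $D(Y)_{y_0}$ in some point $z$. Choose $z'\in C^\circ_y$ close to $z$, and a general $\Lambda'$ through $z'$ close to $\Lambda$. By the finiteness above, $z'$ is isolated in $C(y)\cap\Lambda'$. By (H1), the points of $C(y)\cap\Lambda'$ near $C(y_0)\cap\Lambda$ have total multiplicity $q(y_0)$. All these isolated intersections persist when $\Lambda'$ is moved into general position. Hence $q(y)\geq q(y_0)+1$.
\end{proof}

\section{The Local Volume Formula over an arbitrary base}\label{formula}

The substitute for stability is the following lemma, which gives constancy at very general points.

\begin{lemma}\label{generic}
Let $Y\to W$ be a map from a reduced irreducible space, with image not contained in $W^\flat$. Then the direct image $\cH_n$ on $Y$ of $\cH^1_S(\cA(Y)_n)$ is coherent, and for very general $y\in Y$,
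$$\varepsilon(y)=\varepsilon_Y:=\lim_{n\to\infty}\frac{r!}{n^r}\rk\cH_n.$$
\end{lemma}

\begin{proof}
Set $k:=\dim Y$ and $M:=\cA(Y)_n$, and write $S$ also for $S\times_WY$. By (H1) and (H2), $C(Y)$ is reduced and its components have images of dimension $k+d$. So the associated subvarieties of $M$ have dimension at least $k+2$, whereas $\dim S\leq k$.

Let $j$ be the inclusion of the complement of $S$. By the coherence theorem of Siu and Trautmann \cite{ST}, $M':=j_*j^*M$ is coherent. We have $M'/M=\cH^1_S(M)$ and $\cH^i_S(M')=0$ for $i\leq1$. By the depth criterion in \cite{ST}, this vanishing implies that the points of $S$ where $\operatorname{depth}M'\leq k+1$ form an analytic set of dimension less than $k$.

Remove from $Y$ the image of this set, the singular locus, the locus where $\cH_n$ is not free, and the image of the points of $S$ where $M'$ is not $Y$-flat. These are nowhere dense analytic subsets, the last one by \cite{Fr}. For the remaining $y$ the sequence
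$$0\to M\otimes k(y)\to M'\otimes k(y)\to(M'/M)\otimes k(y)\to0$$
is exact, and its middle term has depth at least $2$ along $S_y$. Thus $\dim H^1_{S_y}(M\otimes k(y))=\rk\cH_n$. For very general $y$ this holds for all $n$. Finally, for $n\gg0$ the kernel of $\cA(Y)_n\otimes k(y)\to\cA(y)_n$ is supported on $S_y$, so the two modules have the same $H^1_{S_y}$.
\end{proof}

The next statement is the one-parameter formula of \cite{Ran} in the form we need. We include a short proof.

\begin{proposition}\label{curve}
For an admissible arc $\gamma$, the volume $\vol_\gamma$ is a limit and
$$\vol_\gamma=\varepsilon_\gamma+\deg\Dv(\gamma).$$
If $\gamma(0)\notin W^\flat$, then $\vol_\gamma\leq\varepsilon(\gamma(0))$.
\end{proposition}

\begin{proof}
Set $M_n:=\cA(\gamma)_n$, and let $H_n$ be the stalk of $\cH_n$ at $0$. Multiplication by $t$ on $M_n$ gives the exact sequence
$$0\to H^0_S(M_n/tM_n)\to H_n\xrightarrow{\ t\ }H_n\to H^1_S(M_n/tM_n).$$
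The inequality follows at once. Since $H_n$ is a finite $\CC\{t\}$-module,
$$\dim H_n/tH_n=\rk H_n+\dim H^0_S(M_n/tM_n).$$
The last term is the Hilbert function of a homogeneous ideal of $\cA(\gamma)/t\cA(\gamma)$. Its sheaf is the largest subsheaf of $\cO_{C(\gamma)_0}$ supported over $S$, and the $r$-cycle of this sheaf is $[\Dv(\gamma)]$. So that term equals $\deg\Dv(\gamma)\,n^r/r!+O(n^{r-1})$.
\end{proof}

\begin{theorem}[Local Volume Formula]\label{LVF}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[\rm(i)] For every $w\in W$ the infimum defining $\vol(w)$ is attained, and
$$\vol(w)=\varepsilon_W+q_W-q(w).$$
The function $\vol$ is Zariski upper semicontinuous and equals $\varepsilon_W$ on a dense Zariski open set. Moreover $\vol(w)\leq\varepsilon(w)$ for $w\notin W^\flat$, with equality for very general $w$.
\item[\rm(ii)] For every arc $\gamma$ and all small $t\neq0$,
$$\vol(\gamma(0))-\vol(\gamma(t))=\int l^r[\Dv(\gamma)].$$
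\item[\rm(iii)] Let $Y\to W$ be any map from a reduced irreducible space. Then $\vol$ is constant near $y_0\in Y$ if and only if $\dim D(Y)_{y_0}<r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $v(w):=\varepsilon_W+q_W-q(w)$. By Lem.\ \ref{generic} and Prp.\ \ref{q} there are countably many nowhere dense analytic subsets, including $W^\flat$, outside which $\varepsilon=\varepsilon_W$ and $q=q_W$. Every $w$ is the origin of an arc $\gamma$ lying in none of them: take a line in a very general direction through a point over $w$ on a resolution of $W$. For such an arc $\varepsilon_\gamma=\varepsilon_W$ and $\deg\Dv(\gamma)=q_W-q(w)$. So Prp.\ \ref{curve} gives $\vol_\gamma=v(w)$. It also gives $v(w)\leq\varepsilon(w)$ for all $w\notin W^\flat$.

Now let $\gamma$ be any admissible arc with origin $w$. For small and very general $t$,
$$\vol_\gamma=\varepsilon(\gamma(t))+\deg\Dv(\gamma)\geq v(\gamma(t))+q(\gamma(t))-q(w)=v(w).$$
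Hence $\vol=v$. The sets $\{q\leq a\}$ are analytic, by Prp.\ \ref{q} (ii) and induction on dimension. The remaining assertions restate Prp.\ \ref{q}.
\end{proof}

\begin{corollary}[Specialization of integral dependence]\label{PSID}
Suppose $Y$ does not map into $W^\flat$ and the equivalent conditions of Thm.\ \ref{LVF} {\rm(iii)} hold. Let $g$ be a section of $\mathcal L$ on $C(Y)-D(Y)$ that is integral over $\cA(Y)$ above a dense Zariski open subset $U$ of $Y$. Then $g$ is integral over $\cA(Y)$ above a neighborhood of $y_0$.
\end{corollary}

\begin{proof}
Near $y_0$ the part of $D(Y)$ over $Y-U$ has dimension at most $r+\dim Y-2$. So $g$ is holomorphic on the normalization of $C(Y)$ outside codimension two, and hence everywhere.
\end{proof}

\begin{example}\label{necessary}
Let $W=\CC^2$, $\cX=\CC^d\times W$ and $S=0\times W$. Let $C$ be the blowup of the ideal $(w_1,w_2^2,w_2x_1,\dots,w_2x_d)$. Then $C=\cX$ over $W-\{0\}$, so a function satisfying the LVF on all arcs would be constant there. The flat limit of the fibers along the arc $(t,0)$ has no vertical component. Along $(0,t)$ it has one, of degree $1$. So without (H1) there may be no such function.
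\end{example}

We finish with a way to compute $\varepsilon$. Let $X$ be a fiber and write $S$ for $S_w$. For a projective generically finite map $\rho\colon Z\to X$ and a vector bundle $\cG$ on $Z$, set
$$\lambda(\cG):=\dim H^1_S(\rho_*\cG),\qquad h^1_\rho(\cG):=\sum_{x\in S}\dim(R^1\rho_*\cG)_x.$$
If $\rho^{-1}S$ is a divisor in a smooth $Z$, then $\lambda(\cG)$ counts sections near $\rho^{-1}S$ with poles along it, modulo regular sections.

\begin{lemma}\label{resolve}
Suppose $\cA(w)$ is the Rees algebra of a module $M$ that is locally free off $S$. Suppose $\rho$ is an isomorphism off $S$, with $Z$ smooth, and $\cE:=\rho^*M/\mathrm{torsion}$ is locally free. Then
$$\dim H^1_S(\cA(w)_n)=\lambda(\Sym^n\cE)+O(n^{r-1}),\qquad h^1_\rho(\Sym^n\cE)=O(n^{r-1}).$$
\end{lemma}

\begin{proof}
The map $\beta\colon\PP(\cE)\to C(w)$ is an isomorphism off $D(w)$, and $\dim D(w)<r$. For $n\gg0$, Serre vanishing identifies $\rho_*\Sym^n\cE/\cA(w)_n$ and $R^1\rho_*\Sym^n\cE$ with the spaces of sections of $(\beta_*\cO/\cO)(n)$ and $(R^1\beta_*\cO)(n)$. Both sheaves are supported on $D(w)$.
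\end{proof}

\section{Whitney--Thom equisingularity of isolated singularities}\label{control}

Let $(X_0,0)\subset\CC^N$ be a reduced isolated singularity of pure dimension $d\geq2$. Let $X\subset\CC^N\times Y$ be a flat deformation over a smooth germ $Y$. Assume $X$ contains $Y=0\times Y$ and $X-Y$ is smooth. Let $f$ be a function on $X$ that vanishes on $Y$ and has no critical points on $X-Y$. Set $f_y:=f|X_y$, and assume $f_0$ has no critical points on $X_0-\{0\}$.

Suppose $(X,f)$ is induced by a map $Y\to W$ from a flat deformation $(\cX,\tilde f)$ of $(X_0,f_0)$ over an irreducible germ $W$. For example, $W$ can be the product of a component of the miniversal base and the parameter space of an unfolding. Let $S$ be the set of singular points of the $\cX_w$ and critical points of the $\tilde f_w$.

The relative Jacobian module $\Jr(\cX,\tilde f)$ is generated by the columns of the Jacobian matrix of $\tilde f$ and the equations of $\cX$, taken with respect to the coordinates of $\CC^N$. Let $C$ be the relative conormal space, the $\mathrm{Projan}$ of its Rees algebra. Then $C^\circ$ is smooth over $W$, so (H1) and (H2) hold with $W^\flat=\emptyset$.

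For an arc $\gamma$ in $W$ starting at the image of $y$, the number $\vol_\gamma$ is a sum over the points of $S_y$. Let $\vol_{\gamma,0}$ be the contribution of $0\in X_y$. Let $J_y$ be the Jacobian module of $(X_y,f_y)$ at $0$, and $m_y$ the maximal ideal. Following \cite[Sct.\ 7]{Ran}, but with a minimum in place of a generic curve, set
$$\varepsilon m(y):=\min_\gamma\vol_{\gamma,0}+e(m_yJ_y,J_y),$$
where $e$ is the Buchsbaum--Rim multiplicity of the pair. The proof below shows that the minimum exists.

\begin{theorem}\label{Wf}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\varepsilon m(y)$ is constant for $y$ near $0$.
\item[\rm(ii)] The pair $(X-Y,Y)$ satisfies $W_f$ at $0$.
\end{enumerate}
When they hold, $X_y-\{0\}$ is smooth and contains no critical point of $f_y$. The same is true with $f$ omitted and $W_f$ replaced by Whitney's conditions.
\end{theorem}

\begin{proof}
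Set $J:=\Jr(X,f)$, and let $m_Y$ be the ideal of $Y$. Let $g_1,\dots,g_k$ be the columns of the Jacobian matrix with respect to the coordinates of $Y$. We use three known facts.
\begin{itemize}
\item[(a)] $W_f$ holds at a point of $Y$ if and only if all $g_i$ are integral over $m_YJ$ there \cite[Prp.\ 6.1]{GK}.
\item[(b)] $W_f$ holds on a dense Zariski open subset of $Y$ \cite[Thm.\ 5.1]{HMS}.
\item[(c)] If $W_f$ holds at $0$, then the blowup of the absolute conormal space $C(X,f)$ along the inverse image of $Y$ has an exceptional divisor equidimensional over $Y$ \cite{HMS}.
\end{itemize}
For their versions without $f$, see \cite[Chp.\ V]{Te} and \cite{Ga92}. The rest of the proof is the same in both cases.

Let $x\in S_y$ with $x\neq0$. Since $X$ is smooth at $x$, the germ $(X_y,x)$ is a complete intersection. So along any arc the relative Jacobian module $J_\gamma$ lies, near $x$, in a free module $F$ with quotient supported exactly on $S$. Thus $H^1_S(J_\gamma^n)=\Sym^nF/J_\gamma^n$. The contribution of $x$ to $\vol_\gamma$ is therefore the Buchsbaum--Rim multiplicity of the Jacobian module of $(X_y,f_y)$ at $x$. It is positive and independent of $\gamma$. Let $b(y)$ be the sum of these contributions. Then $\min_\gamma\vol_{\gamma,0}=\vol(y)-b(y)$.

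Let $C'$ be the $\mathrm{Projan}$ of the Rees algebra of $m_YJ$. Apply Prp.\ \ref{q} to $C'$, with base $Y$ and with $(S\times_WY)\cup Y$ in place of $S$. Denote the resulting objects by $q'$ and $D'$. For an arc $\gamma$ in $Y$, Gaffney's Multiplicity-Polar Theorem (\cite{Ga09}, \cite[Cor.\ 2.7]{Ran}) says that $e(m_yJ_y,J_y)$ drops from $\gamma(0)$ to $\gamma(t)$ by $\deg\Dv'(\gamma)-\deg\Dv(\gamma)$. Together with Thm.\ \ref{LVF} (ii), this shows that $\vol(y)+e(m_yJ_y,J_y)+q'(y)$ is constant on every arc, hence on $Y$. Therefore
$$\varepsilon m(0)-\varepsilon m(y)=b(y)+q'(y)$$
for all $y$ near $0$. Both terms on the right are nonnegative. So (i) holds if and only if $b=0$ and $\dim D'_0<r$.

Assume (i). Since $b=0$, each $g_i$ lies in $m_YJ$ off $Y$. By (a), (b) and Cor.\ \ref{PSID} applied to $C'$, each $g_i$ is integral over $m_YJ$. This gives (ii).

Assume (ii). By (a), $J$ is a reduction of the absolute Jacobian module. The latter is free on $X-Y$, and a free module has no proper reduction. So the two modules agree on $X-Y$, which means that $b=0$. Also by (a), the blowup in (c) maps finitely onto $C'$. Hence $\dim D'_0<r$, and (i) follows.
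\end{proof}

\section{Volume stability in dimension two}\label{two}

\begin{theorem}\label{surfaces}
Let $\cX\to W$ be a morphism of affine complex algebraic varieties with $W$ irreducible. Let $S\subset\cX$ be finite over $W$, and suppose $\cX-S\to W$ is smooth of relative dimension two. Let $M$ be a coherent sheaf, locally free of rank $e\geq1$ off $S$, and set $C:=\PP(M)$. Then $\varepsilon(w)$ is constant on a dense Zariski open subset of $W$.

In particular, $\varepsilon(J(\cX_w))$ is stable on every component of the miniversal base of an isolated surface singularity.
\end{theorem}

The second assertion follows from the first because the miniversal deformation is algebraic \cite{El}. For the first, we express $\varepsilon$ by Euler characteristics, using the local Euler characteristic of Wahl \cite{Wa} and the lemma below. The bound in its proof comes from the filtrations by line bundles used to define local Chern classes (\cite{Wa}, \cite{La}). The improvement of a bundle by elementary modifications goes back to Langton \cite{Lt}; compare \cite{CS}.

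\begin{lemma}\label{model}
Let $Z$ be a smooth connected projective surface over an algebraically closed field of characteristic zero. Let $E=\sum E_i$ be a simple normal crossings curve with negative definite intersection matrix, and let $\cE$ be a vector bundle of rank $e$ on $Z$. There are a finite cover $g\colon Z'\to Z$, with $Z'$ smooth and $g^{-1}E$ a simple normal crossings curve, and a vector bundle $\cF$ on $Z'$ that agrees with $g^*\cE$ off $g^{-1}E$ and is semistable of degree zero on each component of $g^{-1}E$.
\end{lemma}

\begin{proof}
Let $Z_m$ be the stack obtained by taking $m$th roots of all the $E_i$. A {\it model} is a vector bundle on some $Z_m$ that extends $\cE|Z-E$. Models are parabolic bundles with rational weights \cite{IS}. Thus a model is given by an extension $\cF_0$ on $Z$, full flags of subbundles $\Phi_{i,1}\subset\dots\subset\Phi_{i,e}=\cF_0|E_i$, and rational weights $1\geq a_{i,1}\geq\dots\geq a_{i,e}\geq0$. Its Chern character is (\cite[3.1.5]{Mo}, \cite{Ta})
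$$\ch_2=\ch_2(\cF_0)+\sum_{i,\mu}a_{i,\mu}\deg\frac{\Phi_{i,\mu}}{\Phi_{i,\mu-1}}+\frac12\sum_{i,\mu}a_{i,\mu}^2E_i^2+\sum_{i<j}\ \sum_{x\in E_i\cap E_j}\sum_\mu a_{i,\mu}a_{j,\sigma_x(\mu)},$$
where the permutation $\sigma_x$ is the relative position of the two flags at $x$.

First, $\ch_2$ is bounded above on models. Fix a full flag in the generic fiber of $\cE$. It filters each model with torsion-free rank one quotients $\mathcal T_\mu$, and $\ch_2\leq\frac12\sum c_1(\mathcal T_\mu)^2$. As the model varies, $c_1(\mathcal T_\mu)$ changes only by a rational combination of the $E_i$. Negative definiteness gives the bound.

Next, the supremum is attained. Fix $\cF_0$ and the flags. Then $2\ch_2$ is a polynomial of degree two in the weights, with integer coefficients. Its quadratic part lies in a finite set independent of $\cF_0$ and the flags. Maximize it over the polytope of real weights, and choose a maximizer in a face of least dimension. This is a critical point on that face. The Hessian on the face is nondegenerate, since otherwise we could move along its kernel to a smaller face. A face is defined by setting some weights equal to each other, to $0$, or to $1$. So by Cramer's rule the maximizer has coordinates in $m_0^{-1}\mathbb Z$, where $m_0$ depends only on $E$ and $e$. All these maxima therefore lie in $(2m_0^2)^{-1}\mathbb Z$, and there is a greatest one.

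Let $\cF$ on $Z_m$ maximize $\ch_2$. Suppose its restriction to the reduced inverse image of $E_i$ has a quotient bundle $Q$ of negative degree. Pull back to $Z_{m\nu}$, and take the kernel of the map to $Q$ on the reduced inverse image of $E_i$ there. This is a model whose $\ch_2$ equals
$$\ch_2(\cF)-\frac{\deg Q}{\nu}+\frac{\rk Q\cdot E_i^2}{2m^2\nu^2}.$$
For $\nu\gg0$ this contradicts maximality. The same argument applies to $\cF^*$, which maximizes $\ch_2$ among the models of $\cE^*$. So each restriction is semistable of degree zero. Finally, pull back to a Kawamata cover $Z'\to Z_m$ \cite[Prp.\ 4.1.12]{Laz}. In characteristic zero, semistability is preserved by finite covers of curves.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{surfaces}]
Here $r=e+1$. Compactify the geometric generic fiber of $\cX$. Choose a resolution $Z$ on which the inverse image $E$ of $S$ is a simple normal crossings curve and the pullback of $M$ modulo torsion is locally free. Extend this sheaf to a vector bundle $\cE$ on $Z$. Since $\varepsilon$ is additive over components, we may assume $Z$ is connected.

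Apply Lem.\ \ref{model}. All the data extend over a variety dominating $W$, and semistability is an open condition. So we have $Z$, $g$, $\cE$ and $\cF$ with the same properties for every $w$ in a dense Zariski open set, and they vary in a smooth projective family. Fix such a $w$. We use $\lambda$ and $h^1_\rho$ on both $Z$ and $Z'$. For vector bundles $\cG$ and $\cM$ on either surface we have
\begin{gather}
0\leq h^1_\rho(\cG^*\otimes\omega)-\lambda(\cG)\leq h^1_\rho(\cG),\label{dual}\\
h^1_\rho(\Sym^n\cG\otimes\cM)=\rk\cM\cdot h^1_\rho(\Sym^n\cG)+O(n^e).\label{twist}
\end{gather}
Indeed, (\ref{dual}) follows from the local cohomology sequence, because $H^1_E(\cG)$ has dimension $h^1_\rho(\cG^*\otimes\omega)$ by duality. For (\ref{twist}), note that over $\cX_w$ the bundle $\cM$ and the trivial bundle of the same rank embed in each other. The cokernels are supported on curves and contribute $O(n^e)$.

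We claim that $h^1_\rho(\Sym^n\cF)=O(n^e)$. Choose an effective divisor $\Theta$, supported on $g^{-1}E$, that is negative on each component. Every $\Sym^n\cF$ is semistable of degree zero on each component. So $H^1(\Sym^n\cF(-j\Theta)|\Theta)=0$ for $j\geq j_0$, with $j_0$ independent of $n$. By the theorem on formal functions, $h^1_\rho(\Sym^n\cF)=h^1(\Sym^n\cF|j_0\Theta)=O(n^e)$. The same holds for $\cF^*$. Hence $\lambda(\Sym^n\cF)=O(n^e)$ by (\ref{dual}) and (\ref{twist}).

By Lem.\ \ref{resolve} and (\ref{twist}) with $\cM=g_*\cO_{Z'}$, we have $h^1_\rho(\Sym^ng^*\cE)=O(n^e)$. Then (\ref{dual}), and (\ref{twist}) with $\cM=g_*\omega_{Z'}$ and $\cM=\omega_Z$, give
$$\lambda(\Sym^ng^*\cE)=\deg g\cdot\lambda(\Sym^n\cE)+O(n^e).$$
By the Leray spectral sequence, $\chi(Z',\cG)+\lambda(\cG)+h^1_\rho(\cG)$ depends only on the restriction of $\cG$ to $Z'-g^{-1}E$. Consequently
$$\deg g\cdot\varepsilon(w)=\lim_{n\to\infty}\frac{r!}{n^r}\bigl(\chi(Z',\Sym^n\cF)-\chi(Z',\Sym^ng^*\cE)\bigr).$$
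The right side is constant in flat families.
\end{proof}

\section{Failure of volume stability in higher dimensions}\label{three}

\begin{theorem}\label{failure}
For every $d\geq3$ there are a normal Cohen--Macaulay isolated singularity $X_0$ of dimension $d$ and a component $W$ of its miniversal base such that the set
$$\{w\in W\mid\varepsilon(J(\cX_w))>\varepsilon_W\}$$
is not contained in a nowhere dense analytic subset in any neighborhood of $0$. Thus the volume is not stable. The same holds for $\varepsilon(J(\cX_w,\tilde f_w))$, where $f$ is a general linear form and $\tilde f$ is any unfolding of $f$.
\end{theorem}

The proof has several parts. We first find a class on a rational surface that becomes big on accumulating hypersurfaces of the parameter space. We then take for $X_0$ the cone over a double cover whose normal bundle detects this class. Finally, we show that sections of the symmetric powers of the normal bundle of $\cX_w$ acquire poles of higher order when the class is big.

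We often use Fujita's vanishing theorem \cite[Thm.\ 1.4.35]{Laz}: a fixed coherent sheaf has no higher cohomology after twisting by a large multiple of an ample class plus any nef class. Line bundles are written additively, and pullbacks are omitted.

\begin{center}\medskip{\it Ten points in the plane}\medskip\end{center}

Let $T$ be the smooth projective variety parametrizing sequences of ten blowups of $\PP^2$. Denote the surfaces by $\Sigma_t$. Their Picard groups are identified, with basis $h,e_1,\dots,e_{10}$ and canonical class $K$. Parts (i) and (ii) below are a variant of \cite{Le} and \cite{PS}.

\begin{proposition}\label{ten}
There are a point $t_0\in T$, an integral class $L$ ample on $\Sigma_{t_0}$, a real class $\theta$ with $\theta^2=0<\theta\cdot L$ lying in a rational plane through $L$, and hypersurfaces $T_j\subset T$ of the form $\{t\mid h^0(\Sigma_t,\alpha_j)>0\}$, such that
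\begin{enumerate}
\item[\rm(i)] $\theta$ is nef on $\Sigma_t$ for very general $t$;
\item[\rm(ii)] $\theta$ is big on $\Sigma_t$ for $t\in T_j$;
\item[\rm(iii)] $\bigcup_jT_j$ is not analytic in any neighborhood of $t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Xi$ be a smooth plane cubic with origin at a flex. Choose $\mathbb Z$-independent points $p_1,\dots,p_8\in\Xi$, and choose $p_9$ so that $p_1+\dots+p_9$ has order two. The blowup $\Pi$ of these points is a Halphen surface: $|-2K_\Pi|$ is an elliptic pencil with double fiber $2\Xi$. Fix a smooth fiber $F$. Letting the tenth point vary identifies $\Pi$ with a subvariety of $T$.

Take $L'$ ample on $\Pi$, and set $a:=L'\cdot\Xi$ and $L:=L'+a(F-e_{10})$. Then $L\cdot K=0$. For $t\in F$, the class $F-e_{10}$ is that of an irreducible curve, and $L\cdot(F-e_{10})=L\cdot e_{10}=a$. So by Nakai's criterion $L$ is ample on $\Sigma_t$ for {\it every} $t\in F$.

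Set $\alpha_0:=e_1-e_2$. Adding a multiple of $F$ to $L'$ moves $(L\cdot\alpha_0)^2+2L^2$ in an arithmetic progression, so we may assume this number is not a square. Then the lattice $\mathbb ZL+\mathbb Z\alpha_0\subset K^\perp$ is indefinite and does not represent zero. By Pell's equation it has an isometry $\phi$ with an eigenvalue greater than $1$. Let $\theta$ be a corresponding eigenvector with $\theta\cdot L>0$. It spans an irrational isotropic ray.

Choose the sign of $\alpha_0$ so that $\alpha_0\cdot\theta<0$, and set $\alpha_j:=\phi^j\alpha_0$. Then
$$\alpha_j^2=-2,\qquad\alpha_j\cdot K=0,\qquad\alpha_j\cdot\theta<0,$$
and $\alpha_j$ tends to infinity in the direction of $\theta$. By the Hodge index theorem $\theta\cdot h>0$ and $\theta\cdot e_{10}=\theta\cdot(-K_\Pi)>0$. So $\alpha_j\cdot h$ and $m_j:=\alpha_j\cdot e_{10}$ tend to infinity. Keep only those $j$ for which both are positive.

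Consider (i). For $t\in\Xi$, the strict transform of $\Xi$ on $\Sigma_t$ is anticanonical. So a negative curve other than $\Xi$ is a $(-1)$-curve, or a $(-2)$-curve disjoint from $\Xi$. Take $t\in\Xi$ independent of $p_1,\dots,p_8$. Then the classes restricting trivially to $\Xi$ are the multiples of $2K_\Pi$, so there is no $(-2)$-curve. For a $(-1)$-curve $\Gamma$ we have $(\Gamma+\Xi)^2=0$, whence $\theta\cdot\Gamma=\theta\cdot(\Gamma+\Xi)\geq0$ by the Hodge index theorem. Likewise $\theta$ is nonnegative on curves of nonnegative square. So $\theta$ is nef for this $t\in\Xi$, and hence for very general $t\in T$.

We have $\chi(\alpha_j)=0=h^2(\alpha_j)$ on every $\Sigma_t$, so $T_j$ is locally the zero set of a determinant. It misses the points where $\theta$ is nef. In particular, it does not contain $\Xi$. If $\alpha_j$ is effective, then $\theta-s\alpha_j$ has positive square and positive degree for small $s>0$. This proves (ii).

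Consider (iii). There are $m_j^2$ points $t\in\Xi$ for which $\alpha_j|\Xi$ is trivial. For these, $H^1(\alpha_j)$ surjects onto $H^1(\cO_\Xi)$, because $H^2(\alpha_j+K)=0$. So they lie in $T_j$. Hence infinitely many distinct irreducible components of the $T_j$ meet $\Xi$. Each of them cuts on $\Pi$ a curve that meets $\Xi$ without containing it. Since $F\sim2\Xi$, this curve meets $F$. As $F$ is compact, some $t_0\in F$ has all its neighborhoods meeting infinitely many of these hypersurfaces.
\end{proof}

\begin{center}\medskip{\it The cone}\medskip\end{center}

Replace $L$ by a very ample multiple without higher cohomology. After rescaling $\theta$, there is an integral class $R=\sigma_0L+\theta$ with $\sigma_0>0$. We have $h^0(pL+R)=p^2L^2/2+O(p)$. So we can fix $p>\max(2,\sigma_0)$ with
$$h^0(pL+R)\leq k:=(p-1)^2L^2.$$
Let $\Sigma$ be the blowup of $\Sigma_{t_0}$ at $k$ general points, and let $e$ be the sum of the exceptional curves. Then $pL+R-e$ has no sections. The class $pL-e$ is ample. Indeed, if the points lie on a smooth curve in $|(p-1)L|$, then $(p-1)L-e$ is nef and Nakai's criterion applies; and ampleness is an open condition.

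Set $B:=\Sigma\times\PP^{d-3}$, and let $\eta$ be the hyperplane class of the second factor. For $m\gg0$ set
$$A_1:=pL-e+\eta,\qquad P:=pL+R-e+2\eta,\qquad A:=mA_1,\qquad H:=2A-P.$$
Then $H^0(B,P)=0$. Put $\sigma:=\sigma_0/p<1$ and $\tau:=(1+\sigma)/(2m-1-\sigma)$. A direct computation gives
\begin{equation}\label{tau}
P-\tau H=(1+\tau)\bigl(\theta+\sigma e+(1-\sigma)\eta\bigr).
\end{equation}

Let $Z$ be the total space of $A$, with tautological section $z$. Let $V\subset Z$ be the double cover $z^2=g$ of $B$, where $g\in H^0(2A)$ defines a smooth divisor. We have
$$H^0(V,jH)=H^0(B,jH)\oplus zH^0(B,jH-A).$$
Since $H$ and $H-A$ are very ample, the sections with $j=1$ embed $Z$, and hence $V$, in a projective space $\PP^{N-1}$. By Fujita vanishing for the ideal of the diagonal of $B\times B$, the ring $\bigoplus_jH^0(V,jH)$ is generated in degree one.

Let $X_0\subset\CC^N$ be its spectrum. It is a normal isolated singularity of dimension $d$. For $0<i<d-1$ and all $j$ we have $H^i(V,jH)=0$, by the vanishing theorems of Fujita and Kodaira and the rationality of $B$. So $X_0$ is Cohen--Macaulay.

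\begin{center}\medskip{\it The miniversal deformation}\medskip\end{center}

Letting $t$ vary near $t_0$, and moving the $k$ points and $g$ with it, gives a flat family of cones, because $H^1(V,jH)=0$. It is induced by a map $\iota$ from $(T,t_0)$ to the miniversal base of $X_0$. Let $W$ be a reduced component containing the image of $\iota$.

\begin{proposition}\label{versal}
The singular locus of $\cX\to W$ is a section. Its blowup $\widetilde\cX$ is smooth over $W$, and so is the exceptional divisor, with fibers $V_w\subset\PP^{N-1}$. Each $V_w$ is obtained by the construction above from some $B_w=\Sigma_w\times\PP^{d-3}$. Here $\Sigma_w$ is a blowup of $\Sigma_{\psi(w)}$ at $k$ points, for a holomorphic map $\psi\colon W\to T$. For $W_j:=\psi^{-1}T_j$ we have $\iota^{-1}W_j=T_j$ near $t_0$. The class $\theta$ is nef on $\Sigma_w$ for very general $w$.
\end{proposition}

\begin{proof}
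We first show that $T^1(X_0)$ vanishes in negative degrees. By \cite{Sch}, $T^1_{-j}$ embeds in $H^1(V,\mathcal D(-jH))$, where $\mathcal D$ is an extension of $T_V$ by $\cO_V$. So it suffices to show that $H^1(T_V(-jH))=0$ for $j\geq1$. Use the sequences
$$0\to T_V\to T_Z|V\to\cO_V(2A)\to0,\qquad0\to\cO_V(A)\to T_Z|V\to T_B\otimes\cO_V\to0.$$
We have $H^0(V,2A-jH)=0$, because $P$ has no sections while $H$ and $A$ are effective. We have $H^1(V,A-jH)=0$ by Kodaira vanishing. Finally, $H^1(B,T_B(-jH))$ and $H^1(B,T_B(-jH-A))$ vanish by Serre duality and Fujita vanishing. The assertion follows.

By Pinkham \cite{Pi}, the formal miniversal deformation is graded. The coordinates $x_i$ of $\CC^N$ have weight $1$, and by the vanishing just proved the parameters have weights at most $0$. Choose monomials in the $x_i$ forming a basis of the coordinate ring of $X_0$. By flatness they form a topological basis of the deformation over the base ring. For reasons of weight, a monomial of degree $j$ is a combination of basis monomials of degree at least $j$. So $\hat I:=(x_1,\dots,x_N)$ defines a formal section, and the associated graded ring of $\hat I$ is a flat deformation of the cone $X_0$.

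Since $V$ is smooth, the Jacobian criterion applied to initial forms shows that, over $W$, the ideal of the relative singular locus has radical $\hat I$. Hence the section is analytic. Its normal cone is flat over $W$, as this can be checked after completion. Thus the exceptional divisor is a smooth deformation of $V$, and $\widetilde\cX$ is smooth over $W$.

The anti-invariant part of $H^1(V,T_V)$ under the covering involution is $H^1(B,T_B(-A))=0$. Also $H^0(V,T_V)=0$, since $K_V$ is ample. So the Kuranishi family of $V$ is universal and the involution acts trivially on its base. The involution therefore extends uniquely to the family $V_w$, with quotient a deformation $B_w$ of $B$.

We have $H^1(T_B)=H^1(T_\Sigma)$, and the family of all blowups of $\PP^2$ has surjective Kodaira--Spencer map. This gives the form of $B_w$ and the map $\psi$. Line bundles on $B_w$ and $V_w$ are determined by their Chern classes, and $h^0(V_w,H)=N$. So the cover and the embedding are as before.

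By uniqueness of the involution, the pullback of the family $B_w$ under $\iota$ is the original deformation of $B$ over $(T,t_0)$. Hence $\iota^{-1}W_j=T_j$, and $\theta$ is nef on some $\Sigma_w$. Nefness of $\theta$ amounts to ampleness of countably many rational classes, and each of these is a Zariski open condition. So $\theta$ is nef for very general $w$.
\end{proof}

Locally the map $\rho\colon\widetilde\cX_w\to\CC^N$ has the form $v\varphi(u,v)$, where $v=0$ defines $V_w$ and $\varphi(u,0)$ lifts the embedding of $V_w$. The tangent spaces of $\cX_w$ are spanned by $\varphi+v\partial_v\varphi$ and the $\partial_{u_i}\varphi$. These vectors remain independent at $v=0$. So the normal bundles of the fibers extend to a quotient bundle $\cN$ of $\cO^N$ on $\widetilde\cX$. On each fiber it equals $\rho^*J(\cX_w)/\mathrm{torsion}$, and $\cN|V_w=N_{V_w/\PP^{N-1}}(-H)$. The inclusion $V_w\subset Z_w$ has normal bundle $2A$, which gives an exact sequence of bundles
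\begin{equation}\label{normal}
0\to\cO_{V_w}(P)\to\cN|V_w\to\mathcal Q\to0,\qquad\mathcal Q:=N_{Z_w/\PP^{N-1}}(-H)|V_w.
\end{equation}
Here $r=N-1$. By Lem.\ \ref{resolve}, $\varepsilon(w)$ counts sections of $\Sym^n\cN$ with poles along $V_w$, modulo regular sections.

\begin{center}\medskip{\it Poles on very general fibers}\medskip\end{center}

\begin{proposition}\label{upper}
If $\theta$ is nef on $\Sigma_w$, then every such section has pole order at most $n\tau$.
\end{proposition}

\begin{proof}
Set $L_1:=L+\eta$, $H_1:=H-A$ and $H_2:=H$. For $i=1,2$ let $\cM_i$ be the bundle on $B_w$ with fibers $H^0(H_i\otimes\mathfrak m_x^i)$. The fiber of $\mathcal Q^*$ at a point $(x,z_0)$ consists of the sections $a+zb$ that vanish to order two on $Z_w$ there. This means that $b(x)=0$ and $a+z_0b\in\mathfrak m_x^2$. So $\mathcal Q^*$ is an extension of $\cM_1$ by $\cM_2$.

Fix $x\in B$ outside $e$. The sections of $L_1\otimes\mathfrak m_x$ generate this sheaf. So for $m\gg0$, by Serre vanishing, the maps
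$$\Sym^iH^0(L_1\otimes\mathfrak m_x)\otimes H^0(H_i-iL_1)\to H^0(H_i\otimes\mathfrak m_x^i)$$
are surjective. They remain so at nearby points of nearby $B_w$, since the spaces involved have constant dimension. The bundle with fibers $H^0(L_1\otimes\mathfrak m_x)$ becomes globally generated after twisting by $L_1$, by the Koszul complex. Hence $\cM_i(iL_1)$ is generically generated by global sections. So $\cM_i^*$ embeds in a direct sum of copies of $\cO(2L_1)$.

A section with pole order exactly $j$ restricts to a nonzero section of $\Sym^n(\cN|V_w)(-jH)$. By (\ref{normal}) and the above, $(n-i)P+2iL_1-jH$ is effective on $V_w$ for some $0\leq i\leq n$.

The form $\delta(G):=G\cdot\theta\cdot\eta^{d-3}$ is nonnegative on such classes, because $\theta$ is nef. We have $\delta(2L_1)=2\theta\cdot L<(p+\sigma_0)\theta\cdot L=\delta(P)$. By (\ref{tau}), $\delta(P)=\tau\delta(H)$. Thus $j\delta(H)\leq n\tau\delta(H)$.
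\end{proof}

\begin{center}\medskip{\it Poles on special fibers}\medskip\end{center}

\begin{proposition}\label{lower}
Suppose $\theta$ is big on $\Sigma_w$. There is $\kappa>0$ such that for $n\gg0$ the sections of $\Sym^n\cN$ with poles along $V_w$, modulo those of pole order at most $n\tau$, form a space of dimension at least $\kappa n^r$.
\end{proposition}

\begin{proof}
Work on the $r$-dimensional manifold $\PP(\cN|\widetilde\cX_w)$, with tautological class $\xi$. Let $E$ be the divisor over $V_w$. Then $-E|E=H$, and $\xi|E$ is nef. By (\ref{normal}), $G_0:=\PP(\mathcal Q)$ is a divisor on $E$ of class $\xi-P$.

By (\ref{tau}) the class $P-\tau H$ is big on $B_w$. So by Kodaira's lemma there are $s>\tau$ and $0<a_0<1$ with
$$a_0P-sH=A'+\sum_{i\geq1}a_i\Gamma_i.$$
Here $A'$ is ample, $a_i\geq0$, and the $\Gamma_i$ are distinct irreducible curves on $\Sigma_w$. Let $G_i$ be the inverse image of $\Gamma_i$ in $E$. No two of the divisors $G_0,G_1,\dots$ share a component, and
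\begin{equation}\label{ample}
\xi-sH-\sum_{i\geq0}a_iG_i=(1-a_0)\xi+A'\quad\text{is ample on }E.
\end{equation}

We claim that $H+\sum_{i\in I}G_i$ is nef for every set of indices $I$. Let $H'$ be $H$ or $H-P$. For $m\gg0$, the classes $H'$ and $H'-K_\Sigma-2A_1$ are ample on $B$, hence on all nearby $B_w$. By adjunction, $H'\cdot\Gamma\geq K_{\Sigma_w}\cdot\Gamma+2\geq-\Gamma^2$ for every irreducible curve $\Gamma\subset\Sigma_w$. So $H'$ plus any reduced curve is nef. The claim follows, since $H+G_0=\xi+H-P$.

Set $s_n:=\lceil ns\rceil$ and $b_i:=\lceil na_i\rceil$. Let $\mathcal I_i$ be the ideal of $G_i$ in the ambient manifold. Define
$$\cG^j:=\Bigl(\mathcal I_E^j\cap\bigcap_i\mathcal I_i^{b_i}\Bigr)\otimes\cO(n\xi+s_nE).$$
Locally write $E=\{v=0\}$ and $\mathcal I_i=(v,u_i)$, with $u_i$ independent of $v$. A series $\sum v^jf_j$ lies in $\mathcal I_i^{b_i}$ if and only if $u_i^{b_i-j}$ divides $f_j$ for all $j<b_i$. The $u_i$ are pairwise coprime. So $\cG^j/\cG^{j+1}$ is the line bundle on $E$ of class
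$$\Bigl(n\xi-s_nH-\sum_ib_iG_i\Bigr)+\sum_{\nu=1}^j\Bigl(H+\sum_{b_i\geq\nu}G_i\Bigr).$$

Fix an ample line bundle on $E$. By (\ref{ample}) and the claim, there is $\epsilon>0$ such that for $n\gg0$ and all $j\geq0$ this class is $\lfloor\epsilon n\rfloor$ times that bundle plus a nef class. By Fujita vanishing, $\cG^j/\cG^{j+1}$ has no higher cohomology. It has at least $\kappa_1n^{r-1}$ sections, with $\kappa_1>0$ independent of $j$ and $n$. Indeed, by Fujita vanishing and Castelnuovo--Mumford regularity, a fixed ample multiple plus any nef class is effective.

By the theorem on formal functions, the first direct image of each $\cG^j$ on $\cX_w$ vanishes. So all sections of all $\cG^j/\cG^{j+1}$ extend to a neighborhood of $E$. The nonzero ones with $j<s_n-n\tau$ give sections of pole order greater than $n\tau$. Together they span a space of dimension at least $\kappa_1(s-\tau)n^r$ in the required quotient.
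\end{proof}

\begin{center}\medskip{\it Completing the proof of Thm.\ \ref{failure}}\medskip\end{center}

Write $E_w$ for the divisor $E$ above. Set $j_n:=\lfloor n\tau\rfloor$ and
$$\mu_n(w):=h^0\bigl(\cO(n\xi+j_nE_w)|j_nE_w\bigr).$$
By Lem.\ \ref{resolve}, the sections of pole order at most $n\tau$, modulo regular sections, form a space of dimension $\mu_n(w)+O(n^{r-1})$. The spaces $j_nE_w$ form a flat proper family, so each $\mu_n$ is Zariski upper semicontinuous.

Take $w'$ very general. Then every $\mu_n$ is minimal at $w'$, the class $\theta$ is nef on $\Sigma_{w'}$, and $\varepsilon(w')=\varepsilon_W$. By Prp.\ \ref{upper}, $\varepsilon_W=\lim r!\,\mu_n(w')/n^r$. For $w\in W_j$ the class $\theta$ is big. So Prp.\ \ref{lower} and the inequality $\mu_n(w)\geq\mu_n(w')$ give
$$\varepsilon(w)\geq\varepsilon_W+r!\,\kappa>\varepsilon_W.$$

Suppose that near $0$ the union of the $W_j$ lies in a nowhere dense analytic subset. Each $W_j$ is locally the zero set of one function, so it is a union of irreducible components of that subset. Then $\bigcup W_j$ is analytic near $0$. Its inverse image $\bigcup T_j$ under $\iota$ is then analytic near $t_0$, contrary to Prp.\ \ref{ten} (iii). This proves the first assertion.

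Finally, let $f$ be a linear form whose hyperplane is transverse to $V$, and let $\tilde f$ be any unfolding. Then $d\tilde f_w$ does not vanish on any tangent space of $\cX_w$ near $0$, or on any limit of them. So there are no critical points off the singular point, and $\rho^*J(\cX_w,\tilde f_w)/\mathrm{torsion}=\cN\oplus\cO$. We have
$$\lambda(\Sym^n(\cN\oplus\cO))=\sum_{i\leq n}\lambda(\Sym^i\cN),$$
and $r$ increases by one. Hence $\varepsilon(J(\cX_w,\tilde f_w))=\varepsilon(J(\cX_w))$. \qed

\begin{remark}
In this example $\vol(w)=\varepsilon_W$ on a dense Zariski open set, by Thm.\ \ref{LVF}. So $\vol(w)<\varepsilon(w)$ on a Zariski dense set. Thus ``very general'' cannot be replaced by ``general'' in Lem.\ \ref{generic} or in Thm.\ \ref{LVF} (i). For this reason we proved Lem.\ \ref{generic} directly, and did not use the specialization over a Zariski open set asserted in \cite[Prp.\ 4.7]{Ran}.
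\end{remark}

\end{document}
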